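\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\BB}{\mathsf{B}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Periodic elements and convexity]{Periodic elements in finite type Artin--Tits groups:\\ fixed stability conditions by convexity}
\author{Claude}
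\date{Autonomous unpublished manuscript}

\begin{abstract}
Heng, Licata and Yacobi showed that the periodic elements of a finite type Artin--Tits group are those which fix, up to the action of $\CC$, a stability condition on the associated 2-Calabi--Yau category. We give a short proof, uniform in the type, which avoids Springer theory for braid groups. The fixed point is constructed explicitly as a barycentre.
\end{abstract}

\maketitle

\section{Introduction}

Let $\WW$ be a finite Coxeter group and $\BB$ its Artin--Tits group. Spherical twists give an action of $\BB$ on a 2-Calabi--Yau category $\cT$, and hence on a manifold $\Stab_\cC(\cT)$ of fusion-equivariant Bridgeland stability conditions. The quotient $\Stab_\cC(\cT)/\CC$ serves as a Teichm\"uller space for $\BB$. In this note we give an elementary proof of the following theorem of Heng, Licata and Yacobi.

\begin{Theorem}[{\cite[Theorem 1.1]{HLY25}}]\label{thm:main}
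The elements of $\BB$ which fix a point of $\Stab_\cC(\cT)/\CC$ are exactly the periodic ones.
\end{Theorem}

To find a fixed point, the argument of \cite{HLY25} reduces to roots of the full twist by a theorem of Lee and Lee \cite{LL11}. It then invokes Bessis's classification of those roots \cite[Theorem 12.4]{Bes15}, which rests on the dual braid monoid, the Lyashko--Looijenga map and divided Garside categories. The converse is proved there using t-exactness and a rigidity property of autoequivalences.

None of this is needed below. Like \cite{HLY25}, we start from the identification of $\Stab_\cC(\cT)$ with the universal cover of the hyperplane complement. Our only other input beyond basic Coxeter theory is the classical lattice order on $\BB$ \cite{BS72,Del72}. For periodic $\beta$, a single meet formula gives an increasing sequence in $\BB$ which $\beta$ translates. We turn this into a sequence of stability conditions and rotate it backwards at constant speed. The key observation is that the central charge of each root then stays in one open half-plane. Consequently the convex hull of the central charges misses every hyperplane, and its barycentre lifts to a fixed point. The converse is a few lines of covering space theory.

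Several ideas here have antecedents. The forward implication is equivalent to the statement that periodic loops are conjugate to rotations, which is Question 1 of \cite{Bes06} and was answered in \cite{Bes15}. The link between roots of the full twist and Springer's regular elements goes back to Brou\'e and Michel \cite[\S 3]{BM97}. The sequence in Lemma \ref{lem:chain} is a version of Bestvina's invariant simplex \cite[\S 4]{Bst99}, and of the fixed object of a divided Garside category in \cite{Bes06}. We obtain it by the familiar device of taking a meet over an orbit; see \cite{Hae23} for the lattice viewpoint on Garside groups. What this note adds is the convexity argument leading directly from that sequence to a fixed point.

\section{Background}

\subsection{Artin--Tits groups and the prefix order}

Let $(\WW,S)$ be a Coxeter system with $\WW$ finite and nontrivial. Write $\Gamma$ for its Coxeter graph, $\ell$ for the length function and $w_0$ for the longest element. The group $\BB$ has generators $\sigma_s$, $s\in S$, subject to the braid relations. We denote the positive lift of $w\in\WW$ by $\sigma_w$ and put $\Delta=\sigma_{w_0}$. The central element $\Theta=\Delta^2$ is the \textbf{full twist}.

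\begin{Definition}
An element $\beta\in\BB$ is \textbf{periodic} if $\beta^p=\Delta^q$ for some integers $p\neq0$ and $q$.
\end{Definition}

For connected $\Gamma$ the centre of $\BB$ is generated by $\Delta$ or $\Delta^2$ \cite{BS72,Del72}, so this says precisely that a nonzero power of $\beta$ is central. Both formulations appear in \cite{HLY25}. We also allow disconnected $\Gamma$, and then only the one above makes Theorem \ref{thm:main} true (Remark \ref{rem:reducible}).

Let $\BB^+\subset\BB$ be the submonoid generated by the $\sigma_s$. The \textbf{prefix order} on $\BB$ is defined by $a\preccurlyeq b$ if $a^{-1}b\in\BB^+$.

\begin{Theorem}[\cite{BS72,Del72}]\label{thm:lattice}
Any two elements $a,b\in\BB$ have a greatest lower bound $a\wedge b$ for the prefix order. Moreover $\Delta^{-1}\BB^+\Delta=\BB^+$.
\end{Theorem}

Thus left multiplication by any element, and right multiplication by $\Delta$, are order automorphisms of $\BB$. In particular they preserve meets.

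\subsection{The hyperplane complement}

Let $V_\RR$ be the reflection representation of $\WW$, with simple roots $\alpha_s$, roots $R$ and positive roots $R^+$. We let $\WW$ act contragrediently on $V'_\CC=\Hom_\RR(V_\RR,\CC)$, and let $\BB$ act through $\WW$. The action of $\WW$ is free on the \textbf{hyperplane complement}
\[
\cH=\{Z\in V'_\CC \mid Z(\alpha)\neq0\text{ for all }\alpha\in R\}.
\]
Define $\rho\in\cH$ by $\rho(\alpha_s)=1$ for all $s\in S$. Each $w\rho$ takes nonzero real values on $R$. We use the following standard facts:
\begin{itemize}
\item $w\rho$ and $ws\rho$ have opposite signs on $\pm w\alpha_s$, and on no other root;
\item $\ell(ws)>\ell(w)$ if and only if $w\alpha_s\in R^+$;
\item $w_0\rho=-\rho$ and $\ell(w_0)=|R^+|$.
\end{itemize}

A \textbf{half-turn} about $s\in S$ is a path
\[
t\mapsto(1-t)\rho+t\,s\rho+i\,y(t),\qquad 0\le t\le1,
\]
where $y:[0,1]\to\Hom_\RR(V_\RR,\RR)$ is continuous, $y(0)=y(1)=0$ and $y(\frac12)(\alpha_s)>0$. The real part vanishes on a root only when $t=\frac12$ and the root is $\pm\alpha_s$. Hence half-turns about $s$ lie in $\cH$, and any two are linearly homotopic there. By Brieskorn's theorem \cite{Bk71}, sending $\sigma_s$ to their class is an isomorphism $\BB\cong\pi_1(\cH/\WW,\WW\rho)$.

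\subsection{Stability conditions on \texorpdfstring{$\cT$}{T}}

Let $\cT$ be the 2-Calabi--Yau category of $\Gamma$, with its action of the fusion category $\cC$. Let $\Stab_\cC(\cT)$ be the distinguished component of the space of $\cC$-equivariant stability conditions. Definitions can be found in \cite{HL24} or \cite[\S 2]{HLY25}.

The groups $\BB$ and $\CC$ act continuously on $\Stab_\cC(\cT)$, and the two actions commute. If $\tau$ has central charge $Z\in V'_\CC$, then $\beta\cdot\tau$ has central charge $\beta Z$, and $z\cdot\tau$ has central charge $e^zZ$. So $\beta$ fixes a point of $\Stab_\cC(\cT)/\CC$ exactly when $\beta\cdot\tau=z\cdot\tau$ for some $\tau$ and some $z\in\CC$.

The one further fact we need is that this action of $\BB$ is the deck action of $\pi_1(\cH/\WW)$ on the universal cover. This is due to Thomas, Bridgeland and Brav--Thomas in simply-laced type \cite{Tho06,Bri09,BT11}. For all finite types see \cite[Theorem 7.7]{HL24} together with the faithfulness statement in that paper, and also \cite{QZ23}.

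\begin{Theorem}\label{thm:cover}
\leavevmode
\begin{enumerate}
\item The central charge is a covering map $\Stab_\cC(\cT)\to\cH$. The composite $\Stab_\cC(\cT)\to\cH/\WW$ is a universal cover, and the action of $\BB$ identifies $\BB$ with its deck group.
\item There is a point $\tau_\rho$ over $\rho$ such that, for each $s\in S$, the half-turns about $s$ lift to paths from $\tau_\rho$ to $\sigma_s\cdot\tau_\rho$.
\end{enumerate}
\end{Theorem}

Part (2) says that the identification in (1) is Brieskorn's. For connected $\Gamma$ one can do without it: by (1) and Brieskorn's theorem it holds after twisting the action by an automorphism of $\BB$, and automorphisms preserve the property of having a central power.

We extend (2) from generators to all positive lifts. The result is a form of the well-known fact that minimal galleries with the same ends give homotopic paths \cite{Del72}. Put
\[
K=\{Z\in\cH\mid \operatorname{Im}Z(\alpha)\ge0\text{ for all }\alpha\in R^+\}.
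\]

\begin{Lemma}\label{lem:positive}
Let $w\in\WW$. Every path in $K$ from $\rho$ to $w\rho$ lifts to a path from $\tau_\rho$ to $\sigma_w\cdot\tau_\rho$.
\end{Lemma}

\begin{proof}
The set $K$ is star-shaped about $i\rho$, so it is enough to treat one path for each $w$. We induct on length, starting from the constant path. Suppose that the claim holds for $w$ and that $\ell(ws)>\ell(w)$. Consider
\[
\gamma(t)=(1-t)\,w\rho+t\,ws\rho+i\,t(1-t)\rho .
\]
Since $(w^{-1}\rho)(\alpha_s)=\rho(w\alpha_s)>0$, the path $w^{-1}\gamma$ is a half-turn about $s$. So $\gamma$ lies in $\cH$, and therefore in $K$. Applying $\sigma_w$ to the lift of $w^{-1}\gamma$ in Theorem \ref{thm:cover}(2) gives a lift of $\gamma$ from $\sigma_w\cdot\tau_\rho$ to $\sigma_w\sigma_s\cdot\tau_\rho=\sigma_{ws}\cdot\tau_\rho$. Appending $\gamma$ to a path for $w$ gives a path for $ws$.
\end{proof}

\section{Proof of the main theorem}

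\subsection{Forward implication using convexity}

We prove the forward implication in the following precise form.

\begin{Proposition}\label{prop:forward}
If $\beta^p=\Delta^q$ with $p\ne0$, then there is $\tau\in\Stab_\cC(\cT)$ with $\beta\cdot\tau=\frac{\pi iq}{p}\cdot\tau$.
\end{Proposition}

After multiplying both $p$ and $q$ by $2$ or by $-2$ if necessary, we may assume $p\ge2$.

\begin{Lemma}\label{lem:chain}
There is a sequence $(b_j)_{j\in\ZZ}$ in $\BB$ such that, for all $j$,
\[
b_j\preccurlyeq b_{j+1},\qquad b_{j+p}=b_j\Delta,\qquad b_{j+q}=\beta b_j .
\]
\end{Lemma}

\begin{proof}
Set
\[
b_j=\bigwedge_{k\in\ZZ}\beta^k\Delta^{\lfloor (j-kq)/p\rfloor}.
\]
Since $\beta^p=\Delta^q$, the $k$-th term depends only on $k$ modulo $p$, so this is a finite meet. Replacing $j$ by $j+1$ multiplies each term on the right by $1$ or $\Delta$. Replacing $j$ by $j+p$ multiplies each term on the right by $\Delta$. Replacing $(j,k)$ by $(j+q,k+1)$ multiplies each term on the left by $\beta$.
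\end{proof}

Any $p$ consecutive elements $b_j^{-1}b_{j+1}$ lie in $\BB^+$ and have product $\Delta$. Write them as positive words and concatenate. The braid relations preserve length, so the result has $\ell(w_0)$ letters, and is therefore a reduced word for $w_0$. This has two consequences.
\begin{enumerate}
\item[(a)] For every $j$ we have $b_{j+1}=b_j\sigma_{u_j}$ with $u_j\in\WW$, since a consecutive subword of a reduced word is reduced.
\item[(b)] For every root $\alpha$, the real sequence $(b_0\rho)(\alpha),\dots,(b_p\rho)(\alpha)$ changes sign exactly once. Indeed, as we pass from $b_0\rho$ to $b_p\rho=-b_0\rho$ one letter at a time, each of the $|R^+|$ letters changes the sign on one pair $\pm\alpha$, and each of the $|R^+|$ pairs must change sign.
\end{enumerate}

Now define stability conditions $\tau_j$, with central charges $Z_j$, by
\[
\tau_j=\Bigl(-\frac{\pi ij}{p}\Bigr)\cdot(b_j\cdot\tau_\rho),\qquad Z_j=e^{-\pi ij/p}\,b_j\rho .
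\]
As $\Delta\rho=-\rho$, we have $Z_{j+p}=Z_j$. Let $\Omega\subset V'_\CC$ be the convex hull of the $Z_j$.

\begin{Lemma}\label{lem:convex}
The polytope $\Omega$ is contained in $\cH$.
\end{Lemma}

\begin{proof}
Fix $\alpha\in R$ and put $x_j=(b_j\rho)(\alpha)$. Let the sign change in (b) occur between $x_{a-1}$ and $x_a$. Since $x_{j+p}=-x_j$, the numbers $x_a,\dots,x_{a+p-1}$ all have the same sign. Hence the nonzero complex numbers $Z_j(\alpha)=e^{-\pi ij/p}x_j$, for $a\le j\le a+p-1$, lie in a sector of angle $\pi(p-1)/p<\pi$. No convex combination of them is zero, and these indices account for all the $Z_j$.
\end{proof}

\begin{Lemma}\label{lem:segment}
The segment from $Z_j$ to $Z_{j+1}$ lifts to a path from $\tau_j$ to $\tau_{j+1}$.
\end{Lemma}

\begin{proof}
Follow the arc $t\mapsto e^{it}\rho$, $0\le t\le\pi/p$, by the segment from $e^{\pi i/p}\rho$ to $u_j\rho$. Away from its two ends, this path has imaginary part a positive multiple of $\rho$, so it lies in $K$. The arc lifts to $t\mapsto(it)\cdot\tau_\rho$. By Lemma \ref{lem:positive}, the segment therefore lifts to a path from $\frac{\pi i}{p}\cdot\tau_\rho$ to $\sigma_{u_j}\cdot\tau_\rho$.

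Act on this lift by $b_j\in\BB$ and by $-\pi i(j+1)/p\in\CC$. By (a), its ends become $\tau_j$ and $\tau_{j+1}$. Both actions are linear on central charges, so it still lies over a segment.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forward}]
Since $\Omega$ is a convex subset of $\cH$, its preimage in $\Stab_\cC(\cT)$ is a disjoint union of sheets, each mapping homeomorphically onto $\Omega$. By Lemma \ref{lem:segment}, a single sheet $\widetilde\Omega$ contains every $\tau_j$.

Consider the homeomorphism $g(\tau)=(-\frac{\pi iq}{p})\cdot(\beta\cdot\tau)$. The identity $\beta b_j=b_{j+q}$ gives $g(\tau_j)=\tau_{j+q}$. On central charges, $g$ is thus a linear map sending $Z_j$ to $Z_{j+q}$. This map preserves $\Omega$ and fixes the barycentre
\[
Z_*=\frac1p\sum_{j=0}^{p-1}Z_j .
\]
It follows that $g$ permutes the sheets over $\Omega$, and it preserves $\widetilde\Omega$ because $g(\tau_0)=\tau_q$. So $g$ fixes the unique point of $\widetilde\Omega$ over $Z_*$, which is the required $\tau$.
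\end{proof}

\begin{Example}
In type $A_2$ take $\beta=\sigma_1\sigma_2$, so that $\beta^3=\Delta^2$. Lemma \ref{lem:chain} gives $b_2=1$, $b_3=\sigma_1$ and $b_4=\sigma_1\sigma_2$. Put $\omega=e^{-\pi i/3}$. In the coordinates $(Z(\alpha_1),Z(\alpha_2))$ we find
\[
Z_2=\omega^2(1,1),\qquad Z_3=\omega^3(-1,2),\qquad Z_4=\omega^4(-2,1),\qquad Z_*=(\omega,-1).
\]
Thus $Z_*$ maps the six roots to the vertices of a regular hexagon, which $\beta$ turns through $2\pi/3$.
\end{Example}

\subsection{Backward implication}

\begin{Proposition}\label{prop:backward}
If $\beta\cdot\tau=z\cdot\tau$ for some $\tau\in\Stab_\cC(\cT)$ and $z\in\CC$, then $\beta$ is periodic.
\end{Proposition}

\begin{proof}
Two deck transformations of a connected cover which agree at one point are equal. Both $\Theta\in\BB$ and $2\pi i\in\CC$ act by deck transformations over $\cH/\WW$. They agree at a point, by Proposition \ref{prop:forward} applied to $\Theta=\Delta^2$, so they agree everywhere.

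Let $N=|\WW|$. Taking central charges in $\beta^N\cdot\tau=(Nz)\cdot\tau$ gives $e^{Nz}=1$, say $Nz=2\pi im$ with $m\in\ZZ$. Then the deck transformations $\beta^N$ and $\Theta^m$ agree at $\tau$. Hence $\beta^N=\Delta^{2m}$.
\end{proof}

Propositions \ref{prop:forward} and \ref{prop:backward} together prove Theorem \ref{thm:main}.

\begin{Remark}\label{rem:reducible}
For disconnected $\Gamma$, having a central power does not guarantee a fixed point. In type $A_1\times A_1$ the element $\sigma_1$ is central, but it acts on $\cH=(\CC^\times)^2$ by $(x,y)\mapsto(-x,y)$ and has no eigenvector there.
\end{Remark}

\begin{Remark}\label{rem:bessis}
The conjugacy of $d$-th roots of $\Theta$, which is an input in \cite{HLY25}, now becomes a consequence. Let $\beta$ and $\beta'$ be two such roots and put $z=2\pi i/d$. Proposition \ref{prop:forward} gives $\beta\cdot\tau=z\cdot\tau$ and $\beta'\cdot\tau'=z\cdot\tau'$ for some $\tau,\tau'$. Any two elements of $\WW$ having an $e^z$-eigenvector in $\cH$ are conjugate \cite[Theorem 4.2]{Spr74}, so after conjugating $\beta'$ we may assume that $\beta$ and $\beta'$ have the same image $w$.

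Join the two central charges by a path in $\cH\cap\ker(w-e^z)$, which is connected because it is a complex hyperplane complement. Lift this to a path starting at $\tau$. By uniqueness of lifts, $\beta$ and $z$ agree along the whole lifted path. Its endpoint is $a\cdot\tau'$ for some $a\in\BB$. Then $a^{-1}\beta a$ and $\beta'$ agree at $\tau'$, so they are equal.
\end{Remark}

\section{Future work}

Bessis's theorem goes beyond Remark \ref{rem:bessis} in two ways: it computes the centraliser of a root of the full twist, and it applies to well-generated complex reflection groups. We have not reproved either statement. The centraliser computation is tied to the topology of the fixed locus of $\beta$, and one may ask whether the convex sets $\widetilde\Omega$, taken over all sequences as in Lemma \ref{lem:chain}, can be used to show that this locus is contractible. An extension to complex reflection groups would need a substitute for the sign count in (b), which depends on the real structure.

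\begin{thebibliography}{HLY25}

\bibitem[Bes06]{Bes06} D.~Bessis, \emph{Garside categories, periodic loops and cyclic sets}, arXiv:math/0610778.

\bibitem[Bes15]{Bes15} D.~Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. (2) \textbf{181} (2015), 809--904.

\bibitem[Bst99]{Bst99} M.~Bestvina, \emph{Non-positively curved aspects of Artin groups of finite type}, Geom. Topol. \textbf{3} (1999), 269--302.

\bibitem[BT11]{BT11} C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian singularities}, Math. Ann. \textbf{351} (2011), 1005--1017.

\bibitem[Bri09]{Bri09} T.~Bridgeland, \emph{Stability conditions and Kleinian singularities}, Int. Math. Res. Not. (2009), 4142--4157; corrected version at arXiv:math/0508257.

\bibitem[Bk71]{Bk71} E.~Brieskorn, \emph{Die Fundamentalgruppe des Raumes der regul\"aren Orbits einer endlichen komplexen Spiegelungsgruppe}, Invent. Math. \textbf{12} (1971), 57--61.

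\bibitem[BS72]{BS72} E.~Brieskorn and K.~Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. \textbf{17} (1972), 245--271.

\bibitem[BM97]{BM97} M.~Brou\'e and J.~Michel, \emph{Sur certains \'el\'ements r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne--Lusztig associ\'ees}, in Finite reductive groups, Progr. Math. \textbf{141}, Birkh\"auser, 1997, 73--139.

\bibitem[Del72]{Del72} P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. \textbf{17} (1972), 273--302.

\bibitem[Hae23]{Hae23} T.~Haettel, \emph{Group actions on injective spaces and Helly graphs}, arXiv:2307.00414.

\bibitem[HL24]{HL24} E.~Heng and A.~Licata, \emph{Stability conditions and Artin--Tits groups}, arXiv:2412.15919.

\bibitem[HLY25]{HLY25} E.~Heng, A.~Licata and O.~Yacobi, \emph{Periodic elements in finite type Artin--Tits groups and stability conditions}, arXiv:2502.20711.

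\bibitem[LL11]{LL11} E.-K.~Lee and S.-J.~Lee, \emph{Periodic elements in Garside groups}, J. Pure Appl. Algebra \textbf{215} (2011), 2295--2314.

\bibitem[QZ23]{QZ23} Y.~Qiu and X.~Zhang, \emph{Fusion-stable structures on triangulated categories}, arXiv:2310.02917.

\bibitem[Spr74]{Spr74} T.~A.~Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem[Tho06]{Tho06} R.~P.~Thomas, \emph{Stability conditions and the braid group}, Comm. Anal. Geom. \textbf{14} (2006), 135--161.

\end{thebibliography}

\end{document}
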